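\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{{\mathbb E}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\ve}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Edgeworth expansions without arithmetic assumptions]{Edgeworth expansions for weakly dependent random vectors without arithmetic assumptions.}
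\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove local asymptotic expansions of every order for sums of non-stationary weakly dependent random vectors. The hypotheses are finitely many moments, linear growth of the covariance, and polynomial rates in strong mixing and in an approximate Markov property. No Cram\'er, aperiodicity or ellipticity condition is imposed, and the summands need not be lattice valued. The expansion is a superposition of plane waves with uniformly separated frequencies. For lattice variables the frequencies are rational with bounded denominators. We deduce necessary and sufficient conditions for the local limit theorem, and for the classical local Edgeworth expansion of each order, in every dimension. We also show that the trigonometric expansions of Dolgopyat and Hafouta hold for bounded integer-valued functionals of every $\phi$-mixing inhomogeneous Markov chain, however slowly the variance diverges. This answers a question of theirs.
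\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}
Let $X_1,X_2,\dots$ be random vectors in $\bbR^d$. Write $S_N=X_1+\dots+X_N$, and let $a_N$ and $V_N$ be the mean and the covariance matrix of $S_N$. A bar over a random vector denotes centering. Put
$$\Phi_N(t)=\E e^{it\cdot S_N},\qquad \bar\Phi_N(t)=\E e^{it\cdot\bar S_N}.$$
The $m$-th cumulant $\kappa_m(h)$ of $h\cdot S_N$ is a form of degree $m$ in $h$. The classical Edgeworth density of order $r$ is $\cE_r(x)=(2\pi)^{-d}\int e^{-ih\cdot x}E_r(h)\,dh$, where
$$E_r(h)=e^{ih\cdot a_N-h\cdot V_Nh/2}\;\sum_{b=0}^{r-1}\,[z^b]\exp\Big(\sum_{m=3}^{r+1}\frac{\kappa_m(ih)}{m!}z^{m-2}\Big)$$
and $[z^b]$ extracts the coefficient of $z^b$. Thus $\cE_1$ is a Gaussian density, and the local limit theorem (LLT) asserts that it describes the law of $S_N$ on sets of bounded size.

On such sets $\cE_r$ can be a wrong approximation for arithmetic reasons. For bounded independent integer-valued summands, the obstruction to the LLT was identified by Prokhorov \cite{Pr}. In the same setting Dolgopyat and Hafouta \cite{DH1} proved that expansions of all orders always exist once trigonometric terms are admitted. They used this to decide exactly when the classical expansion holds.

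Much less is known for dependent summands. The spectral method (see \cite{FL}) needs stationarity and aperiodicity. The expansions of G\"otze and Hipp \cite{GH}, and their version for polynomial mixing \cite{La}, need a conditional Cram\'er condition, except for smooth test functions on the scale $\sqrt N$. For real-valued non-stationary sums, Dolgopyat and Sarig \cite{DS} developed a complete first order theory for uniformly elliptic Markov chains. LLTs are also known for lower $\psi$-mixing chains \cite{MPP}, chains with a one-step Doeblin minorization \cite{HPW}, sequences of expanding maps \cite{DH3} and certain exponentially mixing Markov shifts \cite{Haf}. Independent vectors are treated in \cite{Do}. Trigonometric expansions of all orders were extended to uniformly elliptic chains in \cite{DH2}. That paper poses the problem of treating more general mixing systems, and it singles out $\phi$-mixing Markov chains as a case calling for new ideas.

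In this paper we obtain expansions of all orders under weak dependence conditions which say nothing about the arithmetic of the summands. Let $\cA_j$, $j\in\bbZ$, be $\sigma$-algebras, and let $\cA_I$ be generated by $\cA_j$, $j\in I$. For $p\ge24$ and $K\geq 1$, we say that \emph{condition $\mathbf H(p,K)$} holds if the following is true for all $j$, all integers $s\ge1$, and all complex random variables $A,B$ of modulus at most $1$.
\begin{itemize}
\item[(H1)] $\|X_j\|_p\le K$ and $\|X_j-\E(X_j|\cA_{[j-s,j+s]})\|_2\le Ks^{-p}$.
\item[(H2)] $|\E(AB)-\E A\,\E B|\le Ks^{-p}$ if $A$ is $\cA_{(-\infty,j]}$-measurable and $B$ is $\cA_{(j+s,\infty)}$-measurable.
\item[(H3)] $\|\E(B|\cA_{(-\infty,j+s]})-\E(B|\cA_{(j,j+s]})\|_1\le Ks^{-p}$ if $B$ is $\cA_{(j,\infty)}$-measurable.
\item[(H4)] $h\cdot V_Nh\ge N|h|^2/K$ for all $h\in\bbR^d$.
\end{itemize}
The $X_j$ and the $\cA_j$ may depend on $N$, so triangular arrays are included. These conditions are modelled on those of \cite{GH,La}, with the Cram\'er condition deleted and with (H3) as our form of the approximate Markov property. If $\cA_j=\sigma(\xi_j)$ for a Markov chain $(\xi_j)$, then the left side of (H3) vanishes. Hence (H2) and (H3) hold for every inhomogeneous chain with a fast enough polynomial rate of strong mixing, and (H1) allows $X_j$ to depend on its whole path. By the \emph{lattice case} we mean that all $X_j$ take values in $\bbZ^d$.

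Our first theorem shows that the size of $\Phi_N$ is the only obstruction to the classical expansion.

\begin{theorem}\label{ThChar}
For all $d,r\ge1$ there is $p$ such that the following holds under $\mathbf H(p,K)$, with $K$ fixed and $N\to\infty$.

(a) We have
\begin{equation}\label{ClassR}
\sup_x\Big|\E f(S_N-x)-\int f(y-x)\cE_r(y)\,dy\Big|=o\big(N^{-(d+r-1)/2}\big)
\end{equation}
for every Schwartz function $f$ with compactly supported Fourier transform if and only if
\begin{equation}\label{SupCond}
\sup_{t\in \mathcal C}|\Phi_N(t)|=o\big(N^{(1-r)/2}\big)
\end{equation}
for every compact $\mathcal C\subset\bbR^d\setminus\{0\}$.

(b) In the lattice case there is an integer $J=J(d,K)$ for which the following are equivalent:
\begin{itemize}
\item[(i)] $\sup_{k\in\bbZ^d}|\bbP(S_N=k)-\cE_r(k)|=o(N^{-(d+r-1)/2})$;
\item[(ii)] \eqref{SupCond} holds for every compact $\mathcal C\subset\bbR^d\setminus2\pi\bbZ^d$;
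\item[(iii)] $\partial^\alpha\bar\Phi_N(t)=o(N^{(|\alpha|+1-r)/2})$ for all $|\alpha|<r$ and $t\in\frac{2\pi}J\bbZ^d\setminus2\pi\bbZ^d$.
\end{itemize}
\end{theorem}

For $r=1$ this says that the non-lattice LLT holds iff $\Phi_N\to0$ locally uniformly off the origin, and that the lattice LLT holds iff $S_N$ becomes equidistributed modulo $J$. No rate of convergence is required in either statement.

For $\phi$-mixing chains we can dispense with (H4). When $d=1$ write $\sigma_N=\sqrt{V_N}$ and $k_N=(k-a_N)/\sigma_N$, and let $\fg$ be the standard normal density.

\begin{theorem}\label{ThMC}
Let $(\xi_j)$ be a $\phi$-mixing inhomogeneous Markov chain. Let $X_j=f_j(\xi_j)$ be uniformly bounded and integer valued, with $\sigma_N\to\infty$. Then there are an integer $J$ and polynomials $P_{a,b,N}$, with degrees bounded in terms of $b$, coefficients bounded in $N$ and $P_{0,1,N}=1$, such that for every $r\ge1$, uniformly in $k\in\bbZ$,
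$$\bbP(S_N=k)=\sum_{a=0}^{J-1}\sum_{b=1}^r\frac{P_{a,b,N}(k_N)}{\sigma_N^b}\,\fg(k_N)\,e^{2\pi iak/J}+o(\sigma_N^{-r}).$$
Moreover, $\sup_k|\bbP(S_N=k)-\cE_r(k)|=o(\sigma_N^{-r})$ if and only if $\bar\Phi_N^{(\ell)}(2\pi a/J)=o(\sigma_N^{\ell+1-r})$ for all $0<a<J$ and $0\le\ell<r$.
\end{theorem}

So the trigonometric expansion of \cite{DH1}, and the derivative criterion found there, hold for all $\phi$-mixing chains. Both theorems follow from the general expansions stated in the next section.

\section{Main results.}\label{ScMain}
For $t\in\bbR^d$, let $\Psi_{t,m}$ be the Taylor polynomial of degree $m-1$ at $h=0$ of
$$h\mapsto \Phi_N(t+h)/\Phi_N(h).$$
For instance, $\Psi_{0,m}=1$ and $\Psi_{t,2}(h)=\Phi_N(t)+ih\cdot\E(e^{it\cdot S_N}\bar S_N)$. For a continuous integrable function $f$ put
$$\hat f(\tau)=\int e^{-i\tau\cdot x}f(x)\,dx,\qquad\|f\|_*=\sup_\tau\,(1+|\tau|)^{d+1}|\hat f(\tau)|.$$
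Let $K_0\le K$ be any constant for which $\mathbf H(24,K_0)$ holds. One may take $K_0=K$; the notation records that $\delta$ and $J$ below do not depend on the order of the expansion.

\begin{theorem}\label{ThGen}
For all $d,r\ge1$ and $\ve>0$ there is $p$ with the following property. Under $\mathbf H(p,K)$ there is a finite set $\cR_N\subset\bbR^d$ containing $0$, whose points are at mutual distance at least $\delta=\delta(d,K_0)>0$, such that for every $f$
$$\E f(S_N)=\sum_{t\in\cR_N}\int f(x)\,e^{-it\cdot x}\,\big[\Psi_{t,2r}(i\nabla)\cE_r\big](x)\,dx+O\big(\|f\|_*N^{-(d+r)/2+\ve}\big).$$
For $t\in\cR_N$ the coefficients of degree $j$ of $\Psi_{t,2r}$ are $O(N^{j/4+\ve})$.
\end{theorem}

\begin{theorem}\label{ThLat}
In the lattice case, under the same hypotheses, there is an integer $J=J(d,K_0)$ such that, with $\cR=\frac{2\pi}J\{0,\dots,J-1\}^d$ and uniformly in $k\in\bbZ^d$,
$$\bbP(S_N=k)=\sum_{t\in\cR}e^{-it\cdot k}\,\big[\Psi_{t,r}(i\nabla)\cE_r\big](k)+O\big(N^{-(d+r)/2+\ve}\big).$$
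For $t\in\cR$ all coefficients of $\Psi_{t,r}$ are $O(N^\ve)$.
\end{theorem}

In both theorems the implied constants depend only on $d,r,\ve$ and $K$.

\begin{remark}
Each derivative of $\cE_r$ gains a factor $N^{-1/2}$, so the bounds on the successive terms decrease by powers of $N$. The norm $\|\cdot\|_*$ is translation invariant, and $\|f(\lambda\,\cdot)\|_*\le\lambda\|f\|_*$ for $\lambda\ge1$. Since $r$ is arbitrary, Theorem \ref{ThGen} describes the law of $S_N$ on any polynomially small scale. The case $r=1$ of Theorem \ref{ThLat} reads
$$\bbP(S_N=k)=J^d\,\bbP(S_N\equiv k \bmod J)\,\cE_1(k)+O\big(N^{-(d+1)/2+\ve}\big).$$
\end{remark}

\begin{remark}
We have not tried to optimize $p$. The loss $N^\ve$ is absent in the settings of \cite{DH1,DH2}, but it cannot be removed in general, even for three-state chains satisfying Doeblin's condition (Example \ref{ExLog}). Without (H3), Theorem \ref{ThLat} fails even for bounded $1$-dependent variables (Example \ref{ExDep}).
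\end{remark}

The proof uses no spectral theory. In Section \ref{ScNonRes} we bound $\Phi_N(t)$ in terms of a quantity $D(t)$, which measures how far the phases $e^{it\cdot X_j}$ are from a coboundary. It plays the role of the structure constants of \cite{DS}. Its subadditivity locates the resonant frequencies, in the spirit of Hal\'asz \cite{Hal}. In Section \ref{ScRes} we show that near a resonance $t$, the function $\Phi_N(t+h)$ is essentially $\Phi_N(h)$ times a bounded holomorphic function. For this we derive a differential equation for the characteristic function, an idea used near $t=0$ by Tikhomirov \cite{Ti}. The equation comes from the duplicate variable device of statistical mechanics (see \cite{GJ}).

\section{Non resonant frequencies.}\label{ScNonRes}
\subsection{Cumulants.}
For an interval $I\subset[1,N]$ write $S_I=\sum_{j\in I}X_j$. The following estimate is standard.

\begin{lemma}\label{LmCum}
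Let $m\ge2$ and $p\ge m(m+2)$. If the largest gap between consecutive terms of $j_1\le\dots\le j_m$ is $s\geq1$, then joint cumulants of coordinates of $X_{j_1},\dots,X_{j_m}$ are $O(s^{-m-1})$. Consequently the $m$-th cumulant of $h\cdot S_I$ is $O(|I||h|^m)$.
\end{lemma}

\begin{proof}
We may assume $s$ is large. Replace each $X_j$ by $\E(X_j|\cA_{[j-s/3,j+s/3]})$, and then by $0$ where its norm exceeds $s$. By (H1) and the inequality $\|Z\|_m^m\le\|Z\|_2\|Z\|_{2m-2}^{m-1}$, this changes $X_j$ by $O(s^{1-p/m})$ in $L^m$. By (H2), mixed moments of the new variables factor across the largest gap up to $O(s^{m-p})$. The joint cumulant is a polynomial in the mixed moments which vanishes when they factor. This gives the first claim. The second follows because $I$ contains $O(|I|(s+1)^{m-2})$ tuples with largest gap $s$.
\end{proof}

For $m\le4$ the constants depend only on $d$ and $K_0$. In particular $\E|\bar S_I|^4=O(|I|^2)$ with such a constant.

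\subsection{Blocks.}
From now on $N$ is large. Put $m_0=2r+2$ and $R=m_0(m_0+d+r)$. For a small $\ve_0>0$ let
$$g=2\lceil N^{\ve_0}\rceil,\qquad n=\lceil N/g\rceil,\qquad H=g^4N^{-1/2},\qquad\eta=N^{-2R-3}.$$
We write $A=\tO(B)$ if $|A|\le g^CB$ for large $N$, where $C$ \emph{depends only on $d$ and $r$}. Constant factors depending on the other parameters are absorbed by one power of $g$. Only finitely many exponents $C$ will occur. We fix $\ve_0$ so small that $g^C\le N^{\min(\ve,1/100)}$ for all of them. Next we fix a multiple $L$ of $4$ with $g^{-L/4}\le\eta$. Finally we take $p$ large in terms of $\ve_0$ and $R$.

For $k\in\bbZ$ let $\cB_k=\cA_{(kg-g/2,\,kg+g/2]}$, and define $\cB_{\le k}$ and $\cB_{\ge k}$ in the obvious way. We write $A\in\cB$ if $A$ is $\cB$-measurable. By (H2) and (H3), for $|A|,|B|\le1$,
\begin{align}
|\E(AB)-\E A\,\E B|&\le\eta&&(A\in\cB_{\le k-1},\ B\in\cB_{\ge k+1}),\label{Mix}\\
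\|\E(B|\cB_{\le k})-\E(B|\cB_k)\|_1&\le\eta&&(B\in\cB_{\ge k}).\label{Mark}
\end{align}

For $1\le k\le n$ let $I_k=((k-1)g,kg]\cap[1,N]$. Take $\E(S_{I_k}|\cB_{k-1}\vee\cB_k)$, round it to a nearest point of $\bbZ^d$ in the lattice case, and replace it by $0$ where its norm exceeds $g^2$. Call the result $Y_k$. By (H1), conditioning costs $O(g^{1-p})$ in $L^2$, rounding at most doubles this error, and truncation costs $O(g^{2-p/2})$. Hence
$$Y_k\in\cB_{k-1}\vee\cB_k,\qquad|Y_k|\le g^2,\qquad\|Y_k-S_{I_k}\|_2\le\eta .$$
Let $Y=\sum_kY_k$ and $\Phi^Y(t)=\E e^{it\cdot Y}$. Then
\begin{equation}\label{PhiY}
\Phi^Y(t)=\Phi_N(t)+O(N^{-R})\qquad\text{for }|t|\le2N^R.
\end{equation}
Since \eqref{Mix} applies to $Y_k$ and $Y_l$ when $|k-l|\ge3$, we also have
\begin{equation}\label{CovY}
\sum_{|k-l|\le2}\E(\bar Y_k\bar Y_l^{\,T})=V_N+O(1).
\end{equation}

\subsection{Distance from coboundaries.}
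A \emph{gauge at $t\in\bbR^d$} consists of random variables $G_k\in\cB_k$ of modulus one, $0\le k\le n$. To it we associate
$$\chi_k=G_{k-1}^{-1}e^{it\cdot Y_k}G_k,\qquad e_k=\E|\chi_k-1|,\qquad q_k=\E|\chi_k-1|^2\qquad(1\le k\le n).$$
Let $D(t)$ be the infimum of $(\sum_kq_k)^{1/2}$ over all gauges at $t$. Gauges can be multiplied and inverted, and suitable constants $G_k$ form a gauge at $h$ with $\chi_k=e^{ih\cdot\bar Y_k}$. Therefore
\begin{equation}\label{Subadd}
D(t+t')\le D(t)+D(t'),\qquad D(-t)=D(t),\qquad D(h)\le2g^2\sqrt n\,|h|.
\end{equation}

\begin{lemma}\label{LmDecay}
For all $t\in\bbR^d$ we have $|\Phi^Y(t)|\le4e^{-D(t)^2/24}+2n\eta$.
\end{lemma}

\begin{proof}
Define $v_n=1$ and $v_{k-1}=\E(e^{it\cdot Y_k}v_k|\cB_{k-1})$. The numbers $\lambda_k=\E|v_k|$ are nondecreasing in $k$, and $\lambda_n=1$. Applying \eqref{Mark} repeatedly, we get for $j<k$ and $A\in\cB_{\le j}$ with $|A|\le1$
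\begin{equation}\label{Iter}
\big|\E(Av_j)-\E\big(Ae^{it\cdot(Y_{j+1}+\dots+Y_k)}v_k\big)\big|\le(k-j)\eta .
\end{equation}
In particular $|\Phi^Y(t)|\le\lambda_0+n\eta$, so we may assume that $\lambda_0\ge n\eta$.

Choose the gauge with $v_k=G_k|v_k|$, setting $G_k=1$ where $v_k=0$. Taking $A=G_j^{-1}$ in \eqref{Iter} and passing to real parts gives
$$\E\big(|\chi_{j+1}\cdots\chi_k-1|^2\,|v_k|\big)\le2(\lambda_k-\lambda_j)+2(k-j)\eta .$$
Now $|\chi_k-1|^2\le2|\chi_k\chi_{k+1}\chi_{k+2}-1|^2+2|\chi_{k+1}\chi_{k+2}-1|^2$. Hence for $1\le k\le n-2$
$$\E\big(|\chi_k-1|^2\,|v_{k+2}|\big)\le8(\lambda_{k+2}-\lambda_{k-1})+20\eta .$$
By \eqref{Mix} the left side is at least $q_k\lambda_{k+2}-4\eta$. Dividing by $\lambda_{k+2}\ge n\eta$ we obtain
$$q_k\le8\ln(\lambda_{k+2}/\lambda_{k-1})+24/n .$$
Sum over $k$ and use $q_{n-1}+q_n\le8$. This gives $D(t)^2\le24\ln(1/\lambda_0)+32$, and so $\lambda_0\le4e^{-D(t)^2/24}$.
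\end{proof}

\begin{lemma}\label{LmLower}
There are $c,\delta_0>0$, depending only on $d$ and $K_0$, such that $D(h)\ge c\sqrt n\,|h|$ for $|h|\le\delta_0$.
\end{lemma}

\begin{proof}
In this proof constants depend only on $d$ and $K_0$. Cut $[1,N]$ into intervals of length $\ell$ and a shorter remainder. By Lemma \ref{LmCum}, the covariances between different pieces add up to $O(N/\ell)$. So if $\ell$ is a large constant, (H4) shows that the numbers $\Var(h\cdot S_I)$, taken over the intervals of length $\ell$, have sum at least $N|h|^2/(2K_0)$. Each is at most $C\ell|h|^2$. Hence at least $cN/\ell$ of these intervals satisfy $\Var(h\cdot S_I)\ge\ell|h|^2/(4K_0)$. Call them \emph{active}. If $I$ is active and $\ell|h|^2$ is small, Taylor's formula gives
$$|\E e^{ih\cdot S_I}|\le1-\ell|h|^2/(8K_0)+C(\ell|h|^2)^{3/2}.$$
Choose $\theta,c_1>0$, independent of $\ell$, so that this is at most $1-2c_1$ when $\theta/4\le\ell|h|^2\le\theta$. Put $\delta_0=\sqrt{\theta/\ell}$, and suppose first that $\delta_0/2\le|h|\le\delta_0$.

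Let $I=(j,j']$ be active, and let $I'$ be an interval with $I\subset I'\subset[1,N]$. Let $A\in\cA_{(-\infty,j]}$ and $B\in\cA_{(j',\infty)}$ have modulus one. Put $s=\lceil|h|^{-1/2}\rceil$, which is less than $\ell/2$ for large $\ell$. If $l$ lies in one of the ranges $(-\infty,j]$, $(j+s,j'-s]$, $(j',\infty)$, replace $X_l$ by its conditional expectation given the $\sigma$-algebra of that range. Replace the other $2s$ terms by $0$. By (H1) the $L^1$ errors add up to at most $Cs$. Applying (H2) twice, we find
\begin{equation}\label{Incoh}
|\E(Ae^{ih\cdot S_{I'}}B)|\le|\E e^{ih\cdot S_I}|+C(s|h|+s^{-1})\le1-c_1 ,
\end{equation}
once $\ell$ is fixed large enough.

Every active interval is contained in some $((k-\frac12)g,(k+\frac32)g]$, and each such range contains at most $2g/\ell$ of them. So at least $cn$ values $k\in[1,n-2]$ occur. Take such a $k$ and any gauge at $h$, and apply \eqref{Incoh} with $I'=I_k\cup I_{k+1}\cup I_{k+2}$, $A=G_{k-1}^{-1}$ and $B=G_{k+2}$. We get $|\E(\chi_k\chi_{k+1}\chi_{k+2})|\le1-c_1/2$, so that $q_k+q_{k+1}+q_{k+2}\ge c_1^2/12$. Thus $D(h)\ge c\sqrt n$.

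If $0<|h|<\delta_0/2$, take an integer $a$ with $\delta_0/2\le a|h|\le\delta_0$ and use $D(h)\ge D(ah)/a$.
\end{proof}

\section{Contributions of resonant points.}\label{ScRes}
Given a gauge, set
$$\Gamma=1+\sum_ke_k,\qquad\beta=\sum_{|k-l|\le2}\E(\bar Y_k\chi_l)\in\bbC^d .$$
We call the gauge \emph{centered} if $\sum_kq_k=\tO(1)$ and $\beta=\tO(1)$. In that case $\Gamma=\tO(\sqrt N)$ by the Cauchy--Schwarz inequality. This section is devoted to the following result.

\begin{proposition}\label{PrRes}
(a) Suppose that there is a centered gauge at $t$. Then there is a holomorphic function $u$ on a ball $\{h\in\bbC^d:|h|\le\rho\}$, with $1/\rho=\tO(\Gamma^{1/2})$ and $|u|\le11$, such that
$$\Phi^Y(t+h)=u(h)\Phi^Y(h)+O(N^{-R})\qquad(h\in\bbR^d,\ |h|\le H).$$

(b) There is a holomorphic function $\Lambda=\tO(N)$ on a ball $\{|h|\le\rho'\}$, with $1/\rho'=\tO(1)$ and $\Lambda(0)=0$, such that $\Phi^Y(h)=e^{\Lambda(h)}+O(N^{-R})$ for real $|h|\le H$.
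\end{proposition}

\subsection{Loss of memory.}
We first show that a long string of factors close to $1$ separates the past from the future to very high accuracy.

\begin{lemma}\label{LmDup}
For $j<l\le j+L$ let $\zeta_l\in\cB_{l-1}\vee\cB_l$ satisfy $|\zeta_l|=1$ and $\E|\zeta_l-1|\le5/g$. Put $\Pi=\zeta_{j+1}\cdots\zeta_{j+L}$. If $A,A'\in\cB_{\le j}$ and $B,B'\in\cB_{\ge j+L}$ are bounded by $1$, then
$$\E(A\Pi B)\,\E(A'\Pi B')-\E(A\Pi B')\,\E(A'\Pi B)=O(\eta).$$
\end{lemma}

\begin{proof}
Work on the product of two copies of the probability space, and mark the variables of the second copy by a star. Integrating in one copy at a time, we see that \eqref{Mix} holds on the product with $2\eta$ in place of $\eta$. The expression to be estimated equals
$$\tfrac12\,\E\big[(AA'^*-A^*A')\;\Pi\Pi^*\;(BB'^*-B^*B')\big].$$
Write $\Pi\Pi^*=\prod_{a=1}^{L/2}(1+\omega_a)$, where $\omega_a=\zeta_{j+2a-1}\zeta_{j+2a}\zeta^*_{j+2a-1}\zeta^*_{j+2a}-1$, and expand the product.

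Consider a term from which some $\omega_a$ is missing. It is a product of two bounded factors, one measurable with respect to the two copies of $\cB_{\le j+2a-2}$ and the other with respect to those of $\cB_{\ge j+2a}$. The first factor changes sign when the copies are exchanged, so its mean is zero. By \eqref{Mix} the term contributes $O(\eta)$.

In the one remaining term, bound $|\omega_a|$ by $2$ for even $a$. For odd $a$, consecutive $\omega_a$ are separated by a full block, and $\E|\omega_a|\le20/g$. By \eqref{Mix} this term contributes $O(g^{-L/4}+\eta)=O(\eta)$.
\end{proof}

\subsection{Proof of Proposition \ref{PrRes}.}
Call $k\in[1,n]$ \emph{good} if $L<k\le n-L$ and $e_l\le1/g$ whenever $|l-k|\le L$. Call it \emph{bad} otherwise. Since $e_l^2\le q_l$, the number of bad indices is $\tO(1)$. For $w,w'\in\bbC^d$ put $\zeta_k=\chi_ke^{iw\cdot\bar Y_k}$ if $k$ is good, and $\zeta_k=\chi_ke^{iw'\cdot\bar Y_k}$ if $k$ is bad. Define
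$$F(w,w')=\E\Big(G_0G_n^{-1}\prod_{k=1}^n\zeta_k\Big),\qquad U_k=\prod_{|l-k|\le L}\zeta_l,\qquad M(w,w')=\sum_{k\text{ good}}\frac{\E(\bar Y_kU_k)}{\E U_k}.$$
Define $F^0$ and $M^0$ in the same way, with the same good indices, but with all $\chi_k$ and $G_k$ replaced by $1$. Then
\begin{equation}\label{FPhi}
\Phi^Y(t+h)=e^{ih\cdot\E Y}F(h,h),\qquad\Phi^Y(h)=e^{ih\cdot\E Y}F^0(h,h).
\end{equation}

\smallskip\noindent\emph{Step 1. Estimates for $M$.}
Let $|w|,|w'|\le g^{-3}$. If $k$ is good and $|l-k|\le L$, then $|\zeta_l|\le2$ and $\E|\zeta_l-1|\le5/g$. Hence $\E U_k=1+O(1/g)$. So $M$ and $M^0$ are holomorphic in this domain, and a termwise comparison gives
\begin{equation}\label{Mcrude}
M^0=\tO(N),\qquad M-M^0=\tO(\Gamma).
\end{equation}

We evaluate them at the origin. Clearly $M^0(0,0)=0$. At $w=w'=0$, with sums over $|l-k|\le L$,
$$U_k=1+\sum_l(\chi_l-1)+O\Big(\sum_l|\chi_l-1|^2\Big).$$
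Both $\E(\bar Y_kU_k)$ and $\E U_k-1$ are $\tO((\sum_lq_l)^{1/2})$. So the $k$-th term of $M(0,0)$ equals $\sum_l\E(\bar Y_k\chi_l)+\tO(\sum_lq_l)$. By \eqref{Mix}, the summands $\E(\bar Y_k\chi_l)$ with $|l-k|\ge3$ are $\tO(\eta)$. The bad $k$ contribute $\tO(1)$ to $\beta$. Therefore $M(0,0)=\beta+\tO(1)=\tO(1)$. Now \eqref{Mcrude} and the Schwarz lemma yield
\begin{equation}\label{Mdiff}
(M-M^0)(w,w')=\tO\big(1+\Gamma(|w|+|w'|)\big).
\end{equation}

Next let $|w|,|w'|\le H$. By Taylor's formula, the $k$-th term of $M^0$ equals
$$i\sum_{|l-k|\le L}\E\big(\bar Y_k\,(w_l\cdot\bar Y_l)\big)+\tO(H^2),$$
where $w_l=w$ for good $l$ and $w_l=w'$ for bad $l$. Pairs involving a bad index contribute $\tO(H)$ in total. Also $nH^2=\tO(1)$ and $\Gamma H=\tO(1)$. So \eqref{Mix}, \eqref{CovY} and \eqref{Mdiff} give
\begin{equation}\label{Mlin}
M^0(w,w')=iV_Nw+\tO(1),\qquad M(w,w')=iV_Nw+\tO(1).
\end{equation}

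\smallskip\noindent\emph{Step 2. A differential equation.}
Let $w,w'$ be real with $|w|,|w'|\le H$. We claim that
\begin{equation}\label{ODE}
\nabla_wF=iMF+O(N^{-R}).
\end{equation}
Fix a good $k$. The integrand of $F$ has the form $AU_kB$, where $A\in\cB_{\le k-L-1}$ and $B\in\cB_{\ge k+L}$ have modulus one. Let $y$ be either $1$ or a coordinate of $\bar Y_k$, and write $[A,y,B]=\E(AyU_kB)$. Apply Lemma \ref{LmDup} to the string $\zeta_{k-L}\cdots\zeta_{k-1}$, and then to $\zeta_{k+1}\cdots\zeta_{k+L}$. We get
\begin{align*}
[A,y,B]\,[1,1,1]&=[A,1,1]\,[1,y,B]+\tO(\eta),\\
[1,y,B]\,[1,1,1]&=[1,y,1]\,[1,1,B]+\tO(\eta).
\end{align*}
Since $[1,1,1]=\E U_k$ is close to $1$, it follows that
$$[A,y,B]=\frac{[A,1,1]\,[1,1,B]}{[1,1,1]^2}\;[1,y,1]+\tO(\eta).$$
Comparing with the case $y=1$, we obtain
$$\E(A\bar Y_kU_kB)=\frac{\E(\bar Y_kU_k)}{\E U_k}\,F+\tO(\eta).$$
Summation over the good $k$ proves \eqref{ODE}. The same argument applies to $F^0$ and $M^0$.

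\smallskip\noindent\emph{Step 3. Integration.}
Fix a real $h$ with $|h|\le H$. By \eqref{ODE}, the function $\varphi(s)=F(sh,h)$ satisfies $\varphi'=\mu\varphi+O(N^{-R})$ on $[0,1]$, where $\mu(s)=ih\cdot M(sh,h)$. By \eqref{Mlin},
$$\re\mu(s)=-s\,h\cdot V_Nh+\tO(H)\le1.$$
Variation of constants therefore gives
\begin{equation}\label{Solve}
F(h,h)=F(0,h)\exp\Big(i\int_0^1h\cdot M(sh,h)\,ds\Big)+O(N^{-R}),
\end{equation}
and likewise for $F^0$ and $M^0$. Define, for complex $h$,
\begin{align*}
u(h)&=\frac{F(0,h)}{F^0(0,h)}\exp\Big(i\int_0^1h\cdot(M-M^0)(sh,h)\,ds\Big),\\
\Lambda(h)&=ih\cdot\E Y+\log F^0(0,h)+i\int_0^1h\cdot M^0(sh,h)\,ds .
\end{align*}
Here $F(0,h)=\E e^{it\cdot Y+ih\cdot T}$ and $F^0(0,h)=\E e^{ih\cdot T}$, where $T=\sum_{k\text{ bad}}\bar Y_k$ satisfies $\|T\|_\infty=\tO(1)$. So for a suitable $C$ we have $|F(0,h)|\le2$ and $|F^0(0,h)-1|\le\frac12$ when $|h|\le g^{-C}$. By \eqref{Mdiff} the exponent in $u$ is $\tO(|h|+\Gamma|h|^2)$. After increasing $C$, it has modulus at most $1$ for $|h|\le\rho=g^{-C}\Gamma^{-1/2}$. On this ball $|u|\le4e<11$, and $H\le\rho$ by the choice of $\ve_0$.

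Part (a) now follows from \eqref{FPhi} and \eqref{Solve}. So does part (b), for which we use \eqref{Mcrude} and the gauge $G_k=1$ at $t=0$. \qed

\section{Generalized Edgeworth expansions: proofs of Theorems \ref{ThGen} and \ref{ThLat}.}
Let $\cZ=\{\tau\in\bbR^d:D(\tau)\le g\}$. By Lemma \ref{LmDecay} and \eqref{PhiY},
\begin{equation}\label{OffZ}
\Phi_N(\tau)=O(N^{-R})\qquad\text{if }\tau\notin\cZ\text{ and }|\tau|\le N^R .
\end{equation}
We will cover $\cZ$ by balls of radius $H$ whose centers carry centered gauges.

\subsection{Resonant points in the general case.}
\begin{lemma}\label{LmCenter}
For each $\tau\in\cZ$ there is a centered gauge at some $t$ with $|t-\tau|\le H/2$.
\end{lemma}

\begin{proof}
Take a gauge at $\tau$ with $\sum q_k\le2g^2$. In the definition of $\beta$ we may replace $\chi_l$ by $\chi_l-1$. Hence $|\beta|\le10g^2\sum e_l\le15g^3\sqrt n$. Also $\re\beta=\tO(1)$, because $1-\re\chi_l=|\chi_l-1|^2/2$. Put $h_0=-V_N^{-1}\im\beta$. By (H4), $|h_0|\le H/2$.

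The variables $\chi_k'=\chi_ke^{ih_0\cdot\bar Y_k}$ come from a gauge at $t=\tau+h_0$. It satisfies $\sum q_k'=\tO(1+nH^2)=\tO(1)$. Moreover
$$\chi_l'-\chi_l=ih_0\cdot\bar Y_l+\tO\big(H|\chi_l-1|+H^2\big).$$
So by \eqref{CovY}, $\beta'=\beta+iV_Nh_0+\tO(1)=\re\beta+\tO(1)=\tO(1)$.
\end{proof}

Suppose that $\tau,\tau'\in\cZ$ and $|\tau-\tau'|\le\delta_0$. Then $c\sqrt n\,|\tau-\tau'|\le2g$ by \eqref{Subadd} and Lemma \ref{LmLower}, and so $|\tau-\tau'|\le H/2$. Choose a maximal subset of $\cZ\cap\{|\tau|\le N^R\}$ which contains $0$ and has mutual distances greater than $\delta_0$. Move its nonzero points as in Lemma \ref{LmCenter}, and call the resulting set $\cR_N$.

The points of $\cR_N$ are at mutual distance at least $\delta=\delta_0/2$. Each carries a centered gauge, and the balls of radius $H$ around them cover $\cZ\cap\{|\tau|\le N^R\}$.

\subsection{Resonant points in the lattice case.}
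Now $D$ is $2\pi\bbZ^d$-periodic. By the pigeonhole principle there is $Q=Q(d,\delta_0)\geq2$ such that for every $\tau$ we can write $a\tau=2\pi b+w$, with integer $1\le a\le Q$, $b\in\bbZ^d$ and $|w|\le\delta_0$. If $\tau\in\cZ$, then $D(w)=D(a\tau)\le Qg$, and Lemma \ref{LmLower} gives $|w|\le H$. Put $J=Q!$. We have shown that, modulo $2\pi\bbZ^d$, the set $\cZ$ is covered by the balls of radius $H$ around the points of $\cR$.

\begin{lemma}\label{LmRound}
If $t\in\cR$ is within distance $H$ of a point of $\cZ$, then there is a centered gauge at $t$ with $\Gamma=\tO(1)$.
\end{lemma}

\begin{proof}
By \eqref{Subadd} there is a gauge at $t$ with $\sum q_k=\tO(1)$. Since $e^{iJt\cdot Y_k}=1$, we have $G_k^{-J}G_{k+2}^J=(\chi_{k+1}\chi_{k+2})^J$. By \eqref{Mix}, for $0\le k\le n-2$,
$$1-|\E G_k^J|\le1-\re\E(G_k^{-J}G_{k+2}^J)+\eta\le J^2(q_{k+1}+q_{k+2})+\eta .$$
Choose constants $c_k$ of modulus one with $\E(c_kG_k)^J=|\E G_k^J|$. Let $G_k'$ be a $J$-th root of unity nearest to $c_kG_k$. Then $|G_k'-c_kG_k|\le|(c_kG_k)^J-1|$, so
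$$\sum_{k=0}^n\E|G_k'-c_kG_k|^2\le2\sum_{k=0}^n\big(1-|\E G_k^J|\big)=\tO(1).$$
The variables $\chi_k'$ of the gauge $(G'_k)$ are therefore $J$-th roots of unity which satisfy $\sum_k\E|\chi_k'-c_k/c_{k-1}|^2=\tO(1)$.

Let $z_k$ be a $J$-th root of unity nearest to $c_k/c_{k-1}$. Then $|\chi_k'-z_k|\le2|\chi_k'-c_k/c_{k-1}|$. The gauge $G_k''=G_k'/(z_1\cdots z_k)$ has $\chi_k''=\chi_k'/z_k$, so $\sum q_k''=\tO(1)$. Finally, $|\chi_k''-1|$ is either $0$ or at least $1/J$, whence $e_k''\le Jq_k''$. For this gauge $\Gamma=\tO(1)$ and $|\beta|\le10g^2\Gamma=\tO(1)$.
\end{proof}

\subsection{Completing the proof.}
We treat the two theorems together. For Theorem \ref{ThGen} put $\Psi_t=\Psi_{t,2r}$ and $\nu=1/4$. For Theorem \ref{ThLat} put $\Psi_t=\Psi_{t,r}$, $\nu=0$ and $\cR_N=\cR$, and regard frequencies modulo $2\pi\bbZ^d$.

\begin{proposition}\label{PrPhi}
(a) If $|\tau|\le N^R$ and $\tau$ is at distance more than $H$ from $\cR_N$, then $\Phi_N(\tau)=O(N^{-R})$.

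(b) For $t\in\cR_N$, the coefficients of degree $j$ of $\Psi_t$ are $\tO(N^{\nu j})$, and
$$\Phi_N(t+h)=\Psi_t(h)E_r(h)+\tO(N^{-r/2})\qquad(|h|\le H).$$
\end{proposition}

\begin{proof}
Part (a) follows from \eqref{OffZ}. Let $t\in\cR_N$. By Proposition \ref{PrRes} and \eqref{PhiY}, for real $|h|\le H$,
\begin{equation}\label{Factor}
\Phi_N(t+h)=u(h)\Phi_N(h)+O(N^{-R}),\qquad\Phi_N(h)=e^{\Lambda(h)}+O(N^{-R}).
\end{equation}
Here $u$ is holomorphic and bounded by $11$ on a ball of radius $\rho$, and $1/\rho=\tO(N^\nu)$. (If, in the lattice case, the ball of radius $H$ around $t$ misses $\cZ$, we take $u=0$ and use \eqref{OffZ}.)

We identify the Taylor coefficients of $u$ and $\Lambda$. On the real ball $|h|\le N^{-2}$ we have $\Phi_N(h)=1+o(1)$ and $\Lambda(h)=o(1)$. Let $\Delta(h)$ be either $u(h)-\Phi_N(t+h)/\Phi_N(h)$ or $\Lambda(h)-\log\Phi_N(h)$. On this ball $\Delta=O(N^{-R})$ by \eqref{Factor}. Its derivatives of order $m_0$ are $O(N^{m_0})$, by Cauchy's estimates and the bound $\|S_N\|_{m_0}\le KN$. Hence the Taylor polynomial of $\Delta$ of degree $m_0-1$ is $O(N^{m_0-R})$ on the ball of radius $N^{-R/m_0}$. Its coefficients are therefore
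$$O\big(N^{m_0-R+(m_0-1)R/m_0}\big)=O(N^{-d-r}).$$

Cauchy's estimates for $u$ now give the bounds on the coefficients of $\Psi_t$. They also show that, for $|h|\le H$,
$$u(h)=\Psi_t(h)+\tO(N^{-r/2}).$$
Indeed, $H/\rho=\tO(N^{\nu-1/2})$, and the Taylor remainder has order $2r$ when $\nu=1/4$ and order $r$ when $\nu=0$. In the same way
$$\Lambda(h)=ih\cdot a_N-\tfrac12h\cdot V_Nh+\sum_{m=3}^{r+1}\frac{\kappa_m(ih)}{m!}+\tO(N^{-r/2}).$$
By Lemma \ref{LmCum}, $\kappa_m(ih)=\tO(N^{-(m-2)/2})$ for $|h|\le H$. Expanding the exponential gives $e^{\Lambda(h)}=E_r(h)+\tO(N^{-r/2})$. Substitution in \eqref{Factor} proves (b).
\end{proof}

By (H4), Lemma \ref{LmCum} and the coefficient bounds,
\begin{equation}\label{Tail}
\sup_{|h|>H}|\Psi_tE_r|+\int_{|h|>H}|\Psi_tE_r|\,dh=O(e^{-g}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThGen}]
We may assume that $\|f\|_*=1$. Start from
$$\E f(S_N)=(2\pi)^{-d}\int\hat f(\tau)\Phi_N(\tau)\,d\tau.$$
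By Proposition \ref{PrPhi}(a) and the decay of $\hat f$, the complement of the balls of radius $H$ around $\cR_N$ contributes $O(N^{-R})$. On the ball around $t$, replace $\Phi_N(t+h)$ by $\Psi_t(h)E_r(h)$. This costs $(1+|t|)^{-d-1}\,\tO(N^{-(d+r)/2})$, and the weights $(1+|t|)^{-d-1}$ have bounded sum because $\cR_N$ is $\delta$-separated. Since $\cR_N$ has $O(N^{Rd})$ points, \eqref{Tail} lets us extend each integral to $\bbR^d$. It remains to note that
$$(2\pi)^{-d}\int\hat f(t+h)\Psi_t(h)E_r(h)\,dh=\int f(x)e^{-it\cdot x}\big[\Psi_t(i\nabla)\cE_r\big](x)\,dx.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThLat}]
Apply Proposition \ref{PrPhi} and \eqref{Tail} in the same way to
$$\bbP(S_N=k)=(2\pi)^{-d}\int_{\bbR^d/2\pi\bbZ^d}e^{-i\tau\cdot k}\Phi_N(\tau)\,d\tau.$$
The ball around $t\in\cR$ contributes $e^{-it\cdot k}[\Psi_t(i\nabla)\cE_r](k)+\tO(N^{-(d+r)/2})$, and the rest of the torus contributes $O(N^{-R})$.
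\end{proof}

\section{Characterization of the classical expansions: proof of Theorem \ref{ThChar}.}
Take $\ve=1/4$ and put $\gamma_N=N^{(1-r)/2}$. The error in Proposition \ref{PrPhi}(b) is then $o(\gamma_N)$. We use the setting of Theorem \ref{ThGen} for part (a), and that of Theorem \ref{ThLat}, with $\delta=2\pi/J$, for part (b). Let $A_t$ be the largest modulus of a coefficient of the polynomial $y\mapsto\Psi_t(y/\sqrt N)$. We show that each condition in the theorem is equivalent to
\begin{equation}\label{Star}
\max\{A_t:\ t\in\cR_N,\ 0<|t|\le T\}=o(\gamma_N)\qquad\text{for every }T,
\end{equation}
where an empty maximum is $0$.

By Lemma \ref{LmCum},
$$e^{-iy\cdot a_N/\sqrt N}E_r(y/\sqrt N)=e^{-y\cdot V_Ny/(2N)}\big(1+P_N(y)\big),$$
where $P_N$ has bounded degree and coefficients $O(N^{-1/2})$. The matrices $V_N/N$ stay in a compact set of positive definite matrices. Multiply these functions by the polynomials of degree less than $2r$ whose largest coefficient has modulus $1$. The resulting family is precompact in the Schwartz space, and its closure does not contain $0$. So every continuous norm is bounded above and below on it. This gives
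\begin{equation}\label{Norms}
\sup_h|\Psi_tE_r|\asymp A_t,\qquad\int|\Psi_tE_r|\,dh\asymp\sup_x\Big|\int e^{-ih\cdot x}\Psi_tE_r\,dh\Big|\asymp N^{-d/2}A_t .
\end{equation}

The nonzero points of $\cR_N$ are at distance at least $\delta$ from the origin, and $H\to0$. Hence Proposition \ref{PrPhi}, \eqref{Tail} and the first relation in \eqref{Norms} show that \eqref{Star} is equivalent to \eqref{SupCond} in part (a), and to (ii) in part (b). By Fourier inversion and the second relation, \eqref{Star} implies \eqref{ClassR}, respectively (i).

Conversely, suppose that \eqref{Star} fails. Along a subsequence there are $t_N\in\cR_N\setminus\{0\}$ with $t_N\to t_\infty$ and $A_{t_N}\ge c\gamma_N$. Choose $f$ so that $\hat f$ is smooth, equals $1$ near $t_\infty$, and is supported within distance $\delta/2$ of $t_\infty$. By Proposition \ref{PrPhi}, \eqref{Tail} and \eqref{Norms},
$$\sup_x|\E f(S_N-x)|\ge c'N^{-d/2}\gamma_N$$
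along the subsequence. But $\int f(y-x)\cE_r(y)\,dy$ is exponentially small in $N$, uniformly in $x$, because $\hat f$ vanishes near $0$. So \eqref{ClassR} fails. In part (b), $\hat f$ vanishes near $2\pi\bbZ^d$, so $\sum_kf(k-x)\cE_r(k)$ is exponentially small by Poisson summation. Since $\sup_x\sum_k|f(k-x)|<\infty$, (i) fails.

To treat (iii), write
$$\bar\Phi_N(t+h)=e^{-it\cdot a_N}\,\frac{\Phi_N(t+h)}{\Phi_N(h)}\,\bar\Phi_N(h),\qquad h=y/\sqrt N.$$
By Lemma \ref{LmCum}, the Taylor polynomial of degree $r-1$ of $y\mapsto\bar\Phi_N(y/\sqrt N)$ has bounded coefficients, and its constant term is $1$. Multiplication by it, modulo terms of degree at least $r$, is a bounded map with bounded inverse. Therefore $A_t\asymp\max_{|\alpha|<r}N^{-|\alpha|/2}|\partial^\alpha\bar\Phi_N(t)|$, and (iii) is equivalent to \eqref{Star}. \qed

\begin{remark}
For $r=1$, \eqref{ClassR} is equivalent to the usual non-lattice LLT, in which $f$ ranges over continuous functions of compact support. Indeed, either statement implies $\sup_x\bbP(|S_N-x|\le1)=O(N^{-d/2})$, and the two classes of test functions have the same closure in the norm $\sup_y(1+|y|)^{d+1}|f(y)|$.
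\end{remark}

\section{$\phi$-mixing Markov chains: proof of Theorem \ref{ThMC}.}
Following \cite{DH1}, we group the summands into blocks of bounded variance. Let $\cF_j=\sigma(\xi_1,\dots,\xi_j)$. For a Markov chain, stationary or not, $\phi$-mixing implies exponential $\phi$-mixing \cite[Theorem 3.3]{Br}. So there are $C$ and $\vartheta<1$ such that
\begin{equation}\label{Phi}
\|\E(B|\cF_j)-\E B\|_\infty\le C\vartheta^s\|B\|_\infty\qquad\text{for }B\in\sigma(\xi_l:l\ge j+s).
\end{equation}
We use the usual martingale--coboundary decomposition. Put $W_0=0$ and $W_j=\sum_{l>j}\E(\bar X_l|\xi_j)$. These variables are uniformly bounded by \eqref{Phi}. Hence $d_j=\bar X_j+W_j-W_{j-1}$ are uniformly bounded martingale differences, and $d_j$ is a function of $(\xi_{j-1},\xi_j)$. In particular $\sigma_N=(\sum_{j\le N}\E d_j^2)^{1/2}+O(1)$.

For large $N$, cut $[1,N]$ into $N'$ consecutive intervals $I$ with $1\le\sum_{j\in I}\E d_j^2\le C$. Then $N'\asymp V_N$. By \eqref{Phi}, for $j\in I$,
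$$\E\Big(\sum_{l\in I,\ l\ge j}d_l^2\,\Big|\,\cF_j\Big)\le C'.$$
Expand the $m$-th power of $\sum_{l\in I}d_l^2$, order the indices, and sum over the largest index first. We get $\E(\sum_{l\in I}d_l^2)^m\le m!\,C'^m$. By Burkholder's inequality, the variables $\bar S_I$ are bounded in every $L^p$, uniformly in $I$ and $N$.

Consider the row of $N'$ integer-valued variables $S_I-\lfloor\E S_I\rfloor$. Equip it with the $\sigma$-algebras $\sigma(\xi_j:j\in I)$, extended by trivial ones. For every $p$ it satisfies $\mathbf H(p,K_p)$ with $K_p$ independent of $N$. Indeed, (H2) follows from \eqref{Phi}, (H3) from the Markov property, and (H4) from $N'\asymp V_N$. The row sum differs from $S_N$ by an integer constant. So Theorems \ref{ThLat} and \ref{ThChar}(b) apply to $S_N$, with $V_N$ in place of $N$, for all $r$ and $\ve$, and with a single $J=J(1,K_{24})$. This proves the last assertion of the theorem.

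It remains to rearrange the expansion. Let $t\in\cR$ with $t\equiv-2\pi a/J$ modulo $2\pi$. The term of degree $j$ of $\Psi_{t,r}$, applied to the term of index $b$ of $\cE_r$, has the form
$$\sigma_N^{-1-j-b}\,Q_{a,j,b}(k_N)\,\fg(k_N).$$
The polynomial $Q_{a,j,b}$ has degree at most $j+3b$ and does not depend on $r$. Its coefficients are $O(\sigma_N^\ve)$ for every $\ve>0$, and they are $O(1)$ if $j=0$. Also $Q_{0,0,0}=1$, and $Q_{0,j,b}=0$ for $j\ge1$. Set
$$P_{a,b,N}=Q_{a,0,b-1}+\sigma_N^{-1}\sum_{j=1}^bQ_{a,j,b-j}.$$
These polynomials have the required properties. The sums in Theorems \ref{ThMC} and \ref{ThLat} both contain all terms with $j+b<r$, and every other term is $o(\sigma_N^{-r})$. \qed

\section{Examples.}
\begin{example}\label{ExLog}
This example shows that $\ve=0$ is impossible in Theorem \ref{ThLat}. Cut the positive integers into consecutive cells, using $\lceil2^\ell\ell^{-3/2}\rceil$ cells of length $\ell$ for $\ell=2,3,\dots$ in turn. Let $b_j$ be independent fair bits. Let $b'_j$ be the product of the bits from the beginning of the cell of $j$ up to and including $j$. Then $\xi_j=(b_j,b_j')$ is a Markov chain with three states, which jumps to $(0,0)$ with probability $1/2$ from every state. Put $X_j=2b_j+b_j'$ if $j$ ends a cell, and $X_j=2b_j$ otherwise.

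Let $N$ be the end of a cell. The sums over the cells are independent, and $V_N\asymp N$. If $Z$ is the sum over a cell of length $\ell$ and $q=2^{-\ell}$, then
$$\E(-1)^Z=1-2q,\qquad\E\big((-1)^Z\bar Z\big)=-2q(\ell+1-q).$$
The sum of $q$ over all cells is finite, so $\Phi_N(\pi)$ has a positive limit. On the other hand,
$$-\E\big((-1)^{S_N}\bar S_N\big)=\Phi_N(\pi)\sum_{\text{cells in }[1,N]}\frac{2q(\ell+1-q)}{1-2q}\asymp\sqrt{\ln N}.$$
For $t\notin\pi\bbZ$ we have $|\E e^{itZ}|\le|\cos t|^\ell+2q$, so $\Phi_N(t)$ and $\Phi_N'(t)$ decay faster than any power of $N$. Theorem \ref{ThLat} with $r=2$ now shows that the error in the expansion of order $1$ has exact order $\sqrt{\ln N}/N$. For bounded independent summands with $V_N\asymp N$ this error is $O(1/N)$ by \cite{DH1}.
\end{example}

\begin{example}\label{ExDep}
This example shows that mixing alone does not suffice. Under $\bbP_0$ let $X_1,\dots,X_N$, $N\geq3$, be independent, equal to $\pm1$ with probability $2/5$ each and to $0$ otherwise. Their characteristic function is $\varphi(t)=(1+4\cos t)/5$. It vanishes at $\tau=\arccos(-1/4)$. The ratio $\tau/\pi$ is irrational, since $2\cos\tau$ is not an algebraic integer. Define
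$$d\bbP=(1+\cos\tau S_N)\,d\bbP_0 .$$
Integrating out any one coordinate removes the cosine. So under $\bbP$ any $N-1$ of the variables are independent, and (H1), (H2) and (H4) hold for every $p$ with $\cA_j=\sigma(X_j)$. We have
$$\Phi_N(t)=\varphi(t)^N+\tfrac12\varphi(t+\tau)^N+\tfrac12\varphi(t-\tau)^N.$$
This function and its derivatives are exponentially small at each rational multiple of $2\pi$ outside $2\pi\bbZ$. The conclusion of Theorem \ref{ThLat}, for any $J$, would therefore give the classical LLT. That is false, because
$$\bbP(S_N=k)=(1+\cos\tau k)\,\bbP_0(S_N=k).$$
Hence (H3) cannot be omitted.
\end{example}

\end{document}
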